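\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nn}{\mathbf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{\bf The sharp upper exponent in the $L^p$ Neumann problem\\
for the Stokes system in convex and DC domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
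We characterize the exponents $p>2$ for which the $L^p$ Neumann problem for the Stokes
system is solvable in a bounded Lipschitz domain of $\R^n$ whose boundary is locally the
graph of a difference of convex functions. This class contains all convex domains,
semi-convex domains and Lipschitz polyhedra. Solvability holds if and only if
$p<\inf_K (k(K)-1)/\sigma(K)$. Here $K$ runs over the cones obtained by blowing up the
boundary, $k(K)$ is the codimension of the edge of $K$, and $\sigma(K)$ is the strongest
singularity of a homogeneous solution in $K$. The proof is by dimension reduction.

For convex and semi-convex domains we deduce solvability for $2<p<12$ in every dimension,
and for $1<p<18$ when $n=3$. The upper bounds in the literature tend to $2$ as
$n\to\infty$. The optimal exponent for convex domains equals the one for convex polytopes,
and it is independent of $n$ once $n$ is large.
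\end{abstract}

\noindent{\it Key words:} Stokes system, Neumann problem, convex domain, tangent cone,
dimension reduction.

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain with connected
boundary and outward unit normal $\nn$. To a velocity $u$ and a pressure $\phi$ we attach
the matrix
\[
V=\na u-\phi I,\qquad V_{\alpha i}=\pa_iu^\alpha-\delta_{\alpha i}\phi .
\]
When $\dv u=0$ one has $|V|^2=|\na u|^2+n|\phi|^2$, and $V$ determines $\na u$ and $\phi$.
We are concerned with the problem
\begin{equation}\label{N}
\left\{\begin{aligned}
-\Delta u+\na\phi=0,\quad \dv u&=0&&\text{in }\Omega,\\
V\nn=\frac{\pa u}{\pa\nn}-\phi\,\nn&=g&&\text{on }\pa\Omega,\\
V^\star&\in L^p(\pa\Omega).
\end{aligned}\right.
\end{equation}
Here $V^\star$ is the nontangential maximal function of $V$, and the boundary values are
nontangential limits.

\begin{defn}
The $L^p$ Neumann problem is \emph{solvable} in $\Omega$ if, for every
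$g\in L^p(\pa\Omega;\R^n)$ of mean zero, \eqref{N} has a solution, unique up to adding a
constant to $u$, and $\|V^\star\|_{L^p(\pa\Omega)}\le C\|g\|_{L^p(\pa\Omega)}$ with $C$
independent of $g$.
\end{defn}

For the Laplace equation, Dahlberg and Kenig \cite{DK} obtained the range
$1<p<2+\varepsilon$, which is optimal in the class of Lipschitz domains. Kim and Shen
\cite{KS} showed that solvability for a given $p>2$ is equivalent to a reverse H\"older
inequality. Geng and Shen \cite{GS10} reached all $1<p<\infty$ in convex domains.

For the Stokes system, the case $p=2$ is due to Fabes, Kenig and Verchota \cite{FKV}.
Mitrea and Wright \cite{MW} extended it to $1<p<2+\varepsilon$ for $n=2,3$ and to
$\frac{2(n-1)}{n+1}-\varepsilon<p<2+\varepsilon$ for $n\ge4$. In convex domains, Geng and
Shen \cite{GS25} raised the upper bound to $\frac{2(n-1)}{n-2}+\varepsilon$, and to $\infty$
when $n=2$. Miao and Peng \cite{MP} recently raised it further to
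\begin{equation}\label{MPrange}
p<\frac{16}3\quad(n=3),\qquad
p<\frac{2(n-1)}{n-2}+\frac{2(n+1)}{n(n-1)(n-2)}\quad(n\ge4).
\end{equation}
They also treated semi-convex domains, and domains whose curvature is small in a weak
Lorentz norm. Both papers leave the optimal upper bound open, and \cite{MP} raises the
following question.

\begin{center}
{\bf Problem.} Given $\Omega$ and $p$, which conditions make the $L^p$ Neumann problem
solvable?
\end{center}

Near conical points and in polyhedra, regularity is known to be governed by homogeneous
solutions in model cones. See Kondrat'ev \cite{Ko}, Dauge \cite{Da}, Kozlov, Maz'ya and
Rossmann \cite{KMR} and, for the Stokes system, Maz'ya and Rossmann \cite{MR} and Dindo\v s
and Maz'ya \cite{DM}. That theory starts from a finite stratification of the boundary and
straightens each stratum by a change of variables. A convex domain has no such structure;
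its vertices may be dense in the boundary. We show that cones nevertheless give the exact
answer for $p>2$.

We call $\Omega$ a \emph{DC domain} if, near each boundary point and after a rigid motion,
it is the epigraph of a difference of two convex Lipschitz functions. Convex domains,
semi-convex domains, $C^{1,1}$ domains and Lipschitz polyhedra are examples. A \emph{limit
cone} of $\Omega$ is an open cone $K$ with vertex $0$ such that
\[
(\Omega-x_i)/r_i\to K\qquad\text{for some }x_i\in\pa\Omega\text{ and }r_i\to0,
\]
in the sense that the functions defining the boundaries converge locally uniformly. Let
$\cK(\Omega)$ be the set of limit cones. The \emph{edge} of $K$ and its codimension are
\[
L(K)=\{\xi\in\R^n:K+\R\xi=K\},\qquad k(K)=n-\dim L(K).
\]
By a \emph{Neumann solution} we mean a complex-valued solution of the Stokes system with
locally finite energy and $V\nn=0$ in the weak sense; see Section 2. Let $\sigma(K)$ be the
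supremum of all $s>0$ for which $K$ carries a Neumann solution $V\ne0$ with
\begin{equation}\label{hom}
V(\rho x)=\rho^{-s+it}V(x)\quad\text{for all }\rho>0\text{ and some }t\in\R.
\end{equation}
Put $\sigma(K)=0$ if there is no such $s$. Finally set
\[
p(\Omega)=\inf\frac{k(K)-1}{\sigma(K)},\qquad q(\Omega)=\inf\frac{k(K)}{\sigma(K)},
\]
where the infima run over $K\in\cK(\Omega)$ with $\sigma(K)>0$, and $\inf\emptyset=\infty$.

\begin{thm}\label{T1}
Let $\Omega\subset\R^n$ be a DC domain and let $2<p,q<\infty$.
\begin{itemize}
\item[(i)] The $L^p$ Neumann problem is solvable in $\Omega$ if and only if $p<p(\Omega)$.
\item[(ii)] There are $C,r_0>0$ such that
\begin{equation}\label{solid}
\Big(\fint_{\Omega\cap B_r(x)}|V|^q\Big)^{1/q}\le
C\Big(\fint_{\Omega\cap B_{2r}(x)}|V|^2\Big)^{1/2}
\end{equation}
for all $x\in\pa\Omega$, $r<r_0$ and all Neumann solutions in $\Omega\cap B_{2r}(x)$, if and
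only if $q<q(\Omega)$.
\end{itemize}
\end{thm}

\begin{rem}
Combined with \cite{MW}, part (i) settles the Problem for DC domains when $n=2,3$: the
admissible exponents form exactly the interval $(1,p(\Omega))$. For $n\ge4$ it identifies the
upper endpoint. We do not study the lower one.
\end{rem}

Recall that $\Omega$ is \emph{semi-convex} if it is locally the epigraph of a Lipschitz
function that becomes convex after adding $C|x'|^2$. Its limit cones are then convex.
Estimating $\sigma$ for convex cones gives a range that does not shrink with the dimension.

\begin{thm}\label{T2}
Let $\Omega\subset\R^n$ be convex or semi-convex. The $L^p$ Neumann problem is solvable for
\[
1<p<18\quad\text{if }n=3,\qquad\qquad 2<p<12\quad\text{for every }n .
\]
Moreover, \eqref{solid} holds for $q<27$ if $n=3$, and for $q<14$ for every $n$.
\end{thm}

In particular \eqref{MPrange} is not optimal in any dimension. Our last result describes the
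optimal bound. Let $p_n$ be the infimum of $p(\Omega)$ over all bounded convex domains in
$\R^n$. Let $\sigma_k$ be the supremum of $\sigma(K)$ over all open convex cones
$K\subsetneq\R^k$.

\begin{thm}\label{T3}
Let $n\ge3$.
\begin{itemize}
\item[(i)] We have $p_n=\min_{3\le k\le n}(k-1)/\sigma_k\in[12,\infty]$, and the sequence
$(p_n)$ is eventually constant.
\item[(ii)] For every $p>p_n$ there is a convex polytope in $\R^n$ in which the $L^p$ Neumann
problem is not solvable.
\item[(iii)] If $\Omega$ is convex and all its normal cones have dimension at most $2$, then
$p(\Omega)=\infty$. For any convex $\Omega\subset\R^3$ we have
$p(\Omega)=\inf_x2/\sigma(T_x)$. Here $x$ runs over the vertices of $\Omega$, that is, the
points with three-dimensional normal cone, and $T_x$ is the tangent cone at $x$.
\end{itemize}
\end{thm}

\begin{rem}
We bound the numbers $\sigma_k$ but do not compute them, and the constants in
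Theorem~\ref{T2} are not claimed to be sharp. In particular we do not decide whether
$\sigma_3=0$. By Theorem~\ref{T3}, this is equivalent to solvability for all $1<p<\infty$ in
all convex domains of $\R^3$. The Lorentz class of \cite{MP} is not treated here.
\end{rem}

We now describe the method. In \cite{GS25,MP} the $L^p$ bound is derived from a pointwise
bound for $V$ which allows the worst growth at every boundary point. We use instead that a
cone of codimension $k$ is seen only along a set of codimension $k-1$ in the boundary. If
$V$ grows like $r^{-\sigma}$ near that set, the contribution of scale $r$ to the $p$-th power
of the norm is $r^{k-1-p\sigma}$. This explains the formula for $p(\Omega)$.

To make this work without a stratification, we study the growth rate of the $L^p$ norm of
the averages of $V$ over dyadic boundary boxes, and bound it by downward induction on the
dimension of the edge. Away from its edge, a cone is close to a domain with one more
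translation symmetry. Around any boundary point, a DC domain is close to a cone at all but
boundedly many scales. These two facts give the estimate with a loss $r^{-\varepsilon}$. The
loss is removed by interpolation, because the oscillation of $V$ decays geometrically in
$L^1$.

The induction follows the pattern of Federer's dimension reduction \cite{Fe}. Counting bad
scales with a monotone quantity is an idea from the quantitative stratification of Cheeger
and Naber \cite{CN}, and the compactness arguments are in the spirit of Avellaneda and Lin
\cite{AL}. For convex cones we insert power weights into Grisvard's identity \cite{Gr}, which
was applied to the rows of $V$ in \cite{To,GS25,MP}.

Section 2 contains notation and basic facts on local solutions. The dimension reduction is
carried out in Section 3, and convex cones are studied in Section 4. The theorems are proved
in Section 5. The appendix contains the weighted identity.

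\section{Preliminaries}

Fix $M\ge1$. Let $\cF$ be the set of functions $\psi=f_1-f_2$ on $\R^{n-1}$, where $f_1,f_2$
are convex, $M$-Lipschitz and vanish at $0$. It is compact under locally uniform convergence.
Put $D_\psi=\{x_n>\psi(x')\}$. A \emph{chart} of $\Omega$ consists of $\psi\in\cF$, for some
$M$, and a compact set $E\subset\R^{n-1}$ such that, after a rigid motion, $\Omega$ coincides
with $D_\psi$ in a neighborhood of the graph of $\psi$ over $E$.

Let $Q_0=[-1,1]^{n-1}$. For a cube $Q=y_Q+r_QQ_0$ put
\[
\psi_Q(x')=r_Q^{-1}\big(\psi(y_Q+r_Qx')-\psi(y_Q)\big),
\]
so that $\psi_Q\in\cF$. We use the boxes
\[
Z(y,r)=\{x:|x'-y|_\infty<r,\ |x_n-\psi(y)|<10nMr\},\qquad Z_r=Z(0,r),\qquad
Z_Q=Z(y_Q,4r_Q).
\]
Note that $Z_r$ does not depend on $\psi$. Also $Z(y',r')\subset Z(y,r)$ whenever
$|y'-y|_\infty+r'\le r$.

Let $D$ be a Lipschitz domain and $O$ a bounded open set. We say that $V$ is a \emph{solution
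in $D\cap O$ with data $g$} if $V=\na u-\phi I\in L^2(D\cap O)$ for a solution $(u,\phi)$ of
the Stokes system in $D\cap O$, and
\begin{equation}\label{weak}
\int_DV:\na\zeta=\int_{\pa D}g\cdot\zeta\qquad\text{for all }\zeta\in C_c^\infty(O).
\end{equation}
If $g=0$ we call $V$ a \emph{Neumann solution}. A Neumann solution in an unbounded $D$ is one
in $D\cap O$ for every bounded $O$. We extend $V$ by zero outside $D$. For $D=D_\psi$ we write
\[
a(y,r)=\Big(r^{-n}\int_{Z(y,r)}|V|^2\Big)^{1/2},\qquad a(Q)=a(y_Q,4r_Q),\qquad
V_r^+(y)=\sup_{0<t<r}|V(y,\psi(y)+t)| .
\]

We use freely the interior estimate $|V(x)|+r|\na V(x)|\le C\fint_{B_r(x)}|V|$, and the
classical regularity up to a smooth boundary. We also use the $L^2$ theorem of \cite{FKV,MW}:
in a bounded Lipschitz domain with connected boundary, the $L^2$ Neumann problem is solvable,
with a constant depending only on the Lipschitz character. Its solution is the unique weak
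solution of finite energy.

\begin{lem}\label{L2}
Let $\psi\in\cF$ and $0<r<R$, and let $V$ be a solution in $D_\psi\cap Z_R$ with data
$g\in L^2$. Then, with $C=C(n,M,r,R)$,
\begin{equation}\label{loc2}
\|V_r^+\|_{L^2(rQ_0)}\le C\big(\|V\|_{L^2(Z_R)}+\|g\|_{L^2}\big).
\end{equation}
If $g=0$, then also $\|V\|_{L^2(Z_r)}\le C\|u\|_{L^2(D_\psi\cap Z_R)}$.
\end{lem}

\begin{proof}
For almost every $t\in(\frac{r+R}2,R)$, $V$ is the weak solution in $D_\psi\cap Z_t$ with data
$g$ on the graph and $V\nn$ on $D_\psi\cap\pa Z_t$. Choose such a $t$ with
$\|V\|_{L^2(\pa Z_t)}\le C\|V\|_{L^2(Z_R)}$. The $L^2$ theorem then gives \eqref{loc2}.

Now let $g=0$ and $r\le t'<t\le R$. Choose $\zeta\in H^1_0(Z_t)$ whose divergence equals
$\bar\phi$ on $D_\psi\cap Z_t$ and is constant on the rest of $Z_t$, with
$\|\na\zeta\|_{L^2}\le C\|\phi\|_{L^2(D_\psi\cap Z_t)}$. By \eqref{weak},
$\|\phi\|_{L^2}\le C\|\na u\|_{L^2}$ on $D_\psi\cap Z_t$. Testing with $\eta^2\bar u$ for a
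cutoff $\eta$ therefore gives
\[
\int_{Z_{t'}}|V|^2\le\frac12\int_{Z_t}|V|^2+\frac{C}{(t-t')^2}\int_{D_\psi\cap Z_R}|u|^2 .
\]
The standard iteration lemma \cite[Chapter V]{Gi} finishes the proof.
\end{proof}

By \eqref{loc2}, energy cannot concentrate at the boundary:
\begin{equation}\label{layer}
\int_{Z_r\cap\{0<x_n-\psi(x')<h\}}|V|^2\le Ch\big(\|V\|^2_{L^2(Z_R)}+\|g\|^2_{L^2}\big),
\qquad h>0 .
\end{equation}

\begin{lem}\label{cpt}
Let $\psi_i\to\psi$ in $\cF$.
\begin{itemize}
\item[(i)] Let $V_i$ be solutions in $D_{\psi_i}\cap Z_R$ with data $g_i$, and let $V_i$ and
$g_i$ be bounded in $L^2$. Then a subsequence converges, locally uniformly in $D_\psi\cap Z_R$
and in $L^2(Z_r)$ for every $r<R$, to a solution in $D_\psi\cap Z_R$. The data, written as
densities with respect to $dx'$, converge weakly.
\item[(ii)] Let $V$ be a Neumann solution in $D_\psi\cap Z_R$ and let $r<R$. Then there are
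Neumann solutions $V_i$ in $D_{\psi_i}\cap Z_r$ that converge to $V$ in $L^2(Z_r)$ and locally
uniformly in $D_\psi\cap Z_r$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Interior estimates give a locally uniformly convergent subsequence. By \eqref{layer} it
converges in $L^2(Z_r)$, so we may pass to the limit in \eqref{weak}.

(ii) Choose $t\in(r,R)$ such that $V$ is the weak solution in $D_\psi\cap Z_t$ with data $0$
on the graph and $g=V\nn\in L^2(\pa Z_t)$ elsewhere. In $D_{\psi_i}\cap Z_t$ solve the $L^2$
Neumann problem with data $0$ on the graph and $g$ on $D_{\psi_i}\cap\pa Z_t$. To make the mean
zero we add a constant on the top face; these constants tend to $0$. The solutions $V_i$ are
bounded in $L^2$. Every weak limit is a weak solution in $D_\psi\cap Z_t$ with the same data as
$V$, hence equals $V$. Now apply (i).
\end{proof}

\begin{lem}\label{cone}
Let $K=D_\psi$, with $\psi\in\cF$, be a cone with vertex $0$.
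\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is $C$ such that
$a(0,\rho)\le C\rho^{-\sigma(K)-\varepsilon}a(0,1)$ for $0<\rho<1$ and all Neumann solutions in
$K\cap Z_1$.
\item[(ii)] If $\sigma(K)>0$, there is a Neumann solution $V\ne0$ in $K$ that satisfies
\eqref{hom} with $s=\sigma(K)$, and for which $u$ and $\phi$ are invariant under translations
by $L(K)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cX_K\subset L^2(Z_1)$ be the closed subspace of Neumann solutions in $K\cap Z_1$. The
dilations $S_\rho V=V(\rho\,\cdot)$, $0<\rho\le1$, form a strongly continuous semigroup on
$\cX_K$, and $\|S_\rho V\|=a(0,\rho)$. By Lemma~\ref{cpt}(i), $S_{1/2}$ is compact. Let
$\varrho$ be its spectral radius.

If $\varrho>1$, then $S_{1/2}$ has an eigenvalue of modulus $\varrho$. Its eigenspace is
finite-dimensional and invariant under all $S_\rho$. It therefore contains some $V\neq0$ with
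$S_\rho V=\rho^{-s+it}V$ for all $\rho$, where $2^s=\varrho$. This $V$ extends to $K$ by
homogeneity. Conversely, every solution as in \eqref{hom} is an eigenvector of $S_{1/2}$. Hence
\begin{equation}\label{rad}
2^{\sigma(K)}=\max\{1,\varrho\},
\end{equation}
and $\sigma(K)$ is attained if it is positive. Part (i) follows from the spectral radius
formula.

For (ii), let $V$ attain $s=\sigma(K)$ and let $\xi\in L(K)$. The difference quotients of
$(u,\phi)$ in the direction $\xi$ are Neumann solutions. By the last assertion of
Lemma~\ref{L2}, their energies are locally bounded. Thus $\pa_\xi V$ is a Neumann solution
satisfying \eqref{hom} with $s+1$ in place of $s$, and so it vanishes. Then $\pa_\xi\phi=0$ and
$\pa_\xi u$ is constant. Being homogeneous of nonzero degree, $\pa_\xi u$ is zero.
\end{proof}

\section{Local $L^p$ estimates by dimension reduction}

We say that $\Omega$ has \emph{property $(R_p)$} if for every chart $(\psi,E)$ there are
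$C,r_0>0$ such that
\[
\Big(\fint_Q|V_{r_Q}^+|^p\Big)^{1/p}\le Ca(Q)
\]
for all cubes with $y_Q\in E$ and $r_Q<r_0$, and all Neumann solutions in $\Omega\cap Z_Q$.
Property $(R_2)$ always holds, by \eqref{loc2}. The goal of this section is the following lemma.

\begin{lem}\label{main}
Let $\Omega$ be a DC domain. If $2<p<p(\Omega)$, then $(R_p)$ holds. If $2<q<q(\Omega)$, then
\eqref{solid} holds.
\end{lem}

The proof rests on two estimates, for which we need more notation. Let $\psi\in\cF$ and let $V$
be a Neumann solution in $D_\psi\cap Z_4$. Let $A_Q$ be the mean of $V$ over $D_\psi\cap Z_Q$, and
put
\[
b(Q)=\Big((4r_Q)^{-n}\int_{D_\psi\cap Z_Q}|V-A_Q|^2\Big)^{1/2}\le a(Q).
\]
Let $\mathcal D_j$ be the set of dyadic subcubes of $Q_0$ with $r_Q=2^{-j}$. If $Q\in\mathcal D_j$
and $j\ge1$, then $Z_Q\subset Z_{5/2}$. Let $a_j$ and $b_j$ be the functions on $Q_0$ that equal
$a(Q)$ and $b(Q)$ on each $Q\in\mathcal D_j$. We write $\|\cdot\|_p$ for the $L^p$ norm on $Q_0$
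with normalized measure. For fixed $p$, define
\[
\Theta_j(\psi)=\sup_{V\ne0}\frac{\|a_j\|_p}{a(Q_0)} .
\]

\begin{lem}\label{growth}
Let $2\le p<\infty$ and $\beta\ge0$, and suppose that
\begin{equation}\label{hyp}
\sigma(K)\le\beta+\frac{k(K)-1}p\qquad\text{for all }K\in\cK(\Omega).
\end{equation}
Then for every chart $(\psi^0,E)$ and every $\gamma>\beta$ there are $C,r_0>0$ such that
$\Theta_j(\psi^0_Q)\le C2^{\gamma j}$ whenever $j\ge0$, $y_Q\in E$ and $r_Q<r_0$.
\end{lem}

\begin{lem}\label{osc}
There are $c,C>0$, depending only on $n$ and $M$, such that $\|b_j\|_1\le C2^{-cj}a(Q_0)$ for all
$j\ge0$, all $\psi\in\cF$ and all Neumann solutions in $D_\psi\cap Z_4$.
\end{lem}

We first deduce Lemma~\ref{main}, and then prove the two estimates.

\begin{proof}[Proof of Lemma \ref{main}]
Rescale a small cube of a chart to $Q_0$, and normalize $a(Q_0)=1$. Interior estimates give
\begin{equation}\label{pt}
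|V(y,\psi(y)+t)|\le Ca_j(y)\qquad\text{for }y\in Q_0,\quad 2^{-j-1}\le t<2^{-j}.
\end{equation}
If $Q'$ is a child of $Q$, then $|A_{Q'}-A_Q|\le Cb(Q)$. Since $a(Q)\le C|A_Q|+b(Q)$, telescoping
gives
\[
V_1^+\le C\sup_ja_j\le C+C\sum_{j\ge0}b_j .
\]
Choose $p_1\in(p,p(\Omega))$. Condition \eqref{hyp} holds with exponent $p_1$ and $\beta=0$. Hence
$\|b_j\|_{p_1}\le\|a_j\|_{p_1}\le C_\gamma2^{\gamma j}$ for every $\gamma>0$. Define
$\vartheta\in(0,1)$ by $1/p=\vartheta+(1-\vartheta)/p_1$. By H\"older's inequality and
Lemma~\ref{osc},
\[
\|b_j\|_p\le C_\gamma2^{-(c\vartheta-\gamma(1-\vartheta))j}.
\]
For small $\gamma$ this is summable in $j$, which proves $(R_p)$.

Next choose $q_1\in(q,q(\Omega))$. Then
$\sigma(K)\le k(K)/q_1\le1/q_1+(k(K)-1)/q$ for every limit cone. Apply Lemma~\ref{growth} with
exponent $q$ and $1/q_1=\beta<\gamma<1/q$. By \eqref{pt},
\[
\int_{Q_0}\int_0^1|V(y,\psi(y)+t)|^q\,dt\,dy\le C\sum_j2^{-j}\|a_j\|_q^q\le C .
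\]
A covering argument and interior estimates give \eqref{solid}.
\end{proof}

To prove Lemma~\ref{growth} we record three properties of $\Theta_j$. From the definition and by
rescaling,
\begin{equation}\label{sub}
\Theta_j(\psi)\le2^{nj/2},\qquad
\Theta_{i+j}(\psi)\le\Theta_i(\psi)\max_{Q\in\mathcal D_i}\Theta_j(\psi_Q).
\end{equation}
Moreover, $\Theta_j$ is upper semicontinuous on $\cF$ for $j\ge1$. Indeed, let $\psi_i\to\psi$ and
take almost extremal solutions with $a(Q_0)=1$. By Lemma~\ref{cpt}(i), a subsequence converges in
$L^2(Z_3)$. Thus $\|a_j\|_p$ converges, while the limit has $a(Q_0)\le1$. Put
\[
\gamma(\psi)=\limsup_{j\to\infty}j^{-1}\log_2\Theta_j(\psi).
\]

\begin{lem}\label{iter}
Let $\gamma>0$, and let $\mathcal A\subset\cF$ be a compact set on which $\gamma(\psi)<\gamma$.
There is an open set $\cU\supset\mathcal A$ with the following property. Suppose that
$\psi\in\cF$ and that every decreasing chain of dyadic subcubes of $Q_0$ contains at most $B$
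cubes with $\psi_Q\notin\cU$. Then $\Theta_j(\psi)\le C2^{\gamma j}$ for all $j$, where $C$ depends
on $B$ but not on $\psi$.
\end{lem}

\begin{proof}
The open sets $\{\Theta_i<2^{\gamma i}\}$, $i\ge1$, cover $\mathcal A$. So do those with $i\le J$,
for some $J$; let $\cU$ be their union. We show by induction on $j$, for all $B$ at once, that
\[
\Theta_j(\psi)\le2^{n(J+B)/2}\,2^{\gamma j}.
\]
For $j\le J$ this follows from \eqref{sub}. Let $j>J$. If $\psi\in\cU$, apply \eqref{sub} with an
$i\le J$ for which $\Theta_i(\psi)<2^{\gamma i}$, and use the induction hypothesis. If
$\psi\notin\cU$, then $B\ge1$, and each $\psi_Q$ with $Q\in\mathcal D_1$ satisfies the assumption
with $B-1$. Apply \eqref{sub} with $i=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $\cT$ be the set of all limits of sequences $\psi^0_{Q_i}$ with $r_{Q_i}\to0$ and
$\dist(y_{Q_i},E)\to0$. Let $\cT_d$ consist of those $\psi\in\cT$ for which $D_\psi$ is invariant
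under translations by some $d$-dimensional subspace. Let $\cC_d$ consist of those $\psi\in\cT_d$
for which $D_\psi$ is a cone with a vertex lying over $Q_0$. All these sets are compact. Each
$\cT_d$ is invariant under $\psi\mapsto\psi_Q$, and $\cT_0=\cT$, $\cT_n=\emptyset$.

We prove by downward induction on $d$ that $\gamma(\psi)\le\beta$ on $\cT_d$. This is vacuous for
$d=n$. Assume it for $d+1$, and fix any $\gamma>\beta$.

\medskip
\emph{Step 1: $\gamma(\psi)\le\beta$ on $\cC_d$.}
We may assume that $\psi\in\cC_d\setminus\cT_{d+1}$. Then $D_\psi=x_0+K$, where
$K\in\cK(\Omega)$ and $L=L(K)$ has dimension $d$. Write $k=n-d$ and $\sigma=\sigma(K)$. The set
$x_0+L$ lies in the graph of $\psi$. Its projection $S\subset\R^{n-1}$ is a $d$-dimensional affine
subspace that meets $Q_0$. Let $\cU$ be given by Lemma~\ref{iter} for $\mathcal A=\cT_{d+1}$.

We claim that there is $R\ge1$ such that $\psi_Q\in\cU$ whenever $\dist(Q,S)\ge Rr_Q$. Otherwise
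there are cubes with $\dist(Q_i,S)/r_{Q_i}\to\infty$ and $\psi_{Q_i}\to\psi_\infty\notin\cU$. The
epigraph of $\psi_{Q_i}$ is $L$-invariant, and it is a cone with a vertex $\xi_i\in L^\perp$, where
$|\xi_i|\to\infty$. We may assume that $\xi_i/|\xi_i|\to\xi$. For $t\in\R$, the dilations about
$\xi_i$ with ratio $1+t/|\xi_i|$ converge to the translation by $-t\xi$. Hence $D_{\psi_\infty}$ is
invariant under $L\oplus\R\xi$. Thus $\psi_\infty\in\cT_{d+1}\subset\cU$, a contradiction.

Call $Q$ \emph{far} if $\dist(Q,S)\ge Rr_Q$. Subcubes of far cubes are far, so Lemma~\ref{iter}
with $B=0$ gives
\begin{equation}\label{far}
\Theta_j(\psi_Q)\le C2^{\gamma j}\qquad\text{for all far }Q .
\end{equation}
For $i\ge1$, let $\mathcal N_i$ be the set of cubes in $\mathcal D_i$ whose parent is not far. These
lie within distance $C2^{-i}$ of $S$, so $\#\mathcal N_i\le C2^{id}$. For $Q\in\mathcal N_i$ we have
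$Z_Q\subset Z(y,C2^{-i})$ for some $y\in S$, and $(y,\psi(y))$ is a vertex of $D_\psi$.
Lemma~\ref{cone}(i), applied at this vertex with $\varepsilon=\gamma-\beta$, gives
\begin{equation}\label{near}
a(Q)\le C2^{i(\sigma+\gamma-\beta)}a(Q_0),\qquad Q\in\mathcal N_i .
\end{equation}
Here we take $i$ so large that $C2^{-i}<1$ and $Z(y,1)\subset Z_4$; for the remaining $i$ the bound
is trivial.

The cube $Q_0$ is not far. Hence a cube of $\mathcal D_j$, $j\ge1$, either belongs to
$\mathcal N_j$ or is contained in a far cube of $\mathcal N_i$ for some $i<j$. By \eqref{far},
\eqref{near} and \eqref{hyp},
\[
\|a_j\|_p^p\le C\sum_{i=1}^j2^{-i(k-1)}\,2^{ip(\sigma+\gamma-\beta)}\,2^{(j-i)p\gamma}\,a(Q_0)^p
\le Cj\,2^{jp\gamma}a(Q_0)^p .
\]
So $\gamma(\psi)\le\gamma$. As $\gamma>\beta$ was arbitrary, Step 1 is proved.

\medskip
\emph{Step 2: $\gamma(\psi)\le\beta$ on $\cT_d$.}
Now let $\cU$ be given by Lemma~\ref{iter} for $\mathcal A=\cC_d$. Let $\psi=f_1-f_2\in\cT_d$. For
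$y\in Q_0$ and $r>0$ put
\[
m_y(r)=\sum_{l=1}^2\fint_{\mathbb S^{n-2}}\frac{f_l(y+r\theta)-f_l(y)}r\,d\theta .
\]
By convexity each difference quotient is nondecreasing in $r$. Also $|m_y|\le2M$.

We claim that there is an integer $N$, independent of $y$, such that $\psi_Q\in\cU$ whenever
$y\in Q\subset Q_0$ and
\begin{equation}\label{pinch}
m_y(2^Nr_Q)-m_y(2^{-N}r_Q)<1/N .
\end{equation}
Otherwise take a counterexample $(y_N,Q_N)$ for each $N$. Along a subsequence, $(f_l)_{Q_N}$
converges to a convex function $f_l^\infty$, and $(y_N-y_{Q_N})/r_{Q_N}\to y_\infty\in Q_0$. The
function $m_{y_\infty}$ built from $f_1^\infty$ and $f_2^\infty$ is constant. Therefore all their
difference quotients at $y_\infty$ are independent of $r$. This means that
$f_1^\infty-f_2^\infty\in\cC_d\subset\cU$, contradicting $\psi_{Q_N}\notin\cU$.

Given a decreasing chain of dyadic cubes, let $y$ belong to all of them. The left-hand sides of
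\eqref{pinch} along the chain add up to at most $2N\cdot4M$. So \eqref{pinch} fails for at most
$8MN^2$ cubes of the chain. Lemma~\ref{iter} gives $\gamma(\psi)\le\gamma$, and the induction is
complete.

\medskip
Finally, let $\cU$ be given by Lemma~\ref{iter} for $\mathcal A=\cT$. By the definition of $\cT$, we
have $\psi^0_Q\in\cU$ whenever $r_Q$ and $\dist(y_Q,E)$ are small enough. Apply Lemma~\ref{iter}
with $B=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
Let $\omega(Q)^2=\fint_{4Q}|\na\psi-(\na\psi)_{4Q}|^2$, where $(\na\psi)_{4Q}$ is the mean over
$4Q$. We first show that there are $J$ and $C$, depending only on $n$ and $M$, such that
\begin{equation}\label{exc}
b(Q')\le\tfrac12b(Q)+C\omega(Q)a(Q)
\end{equation}
whenever $Q'$ is a dyadic subcube of $Q$ with $r_{Q'}=2^{-J}r_Q$. By scaling we may take $Q=Q_0$.

Fix $J\ge1$, and suppose that for each $i$ the inequality with $C=i$ fails for some $\psi_i$ and
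$V_i$. We may assume that $Q'$ does not depend on $i$ and that $\psi_i\to\psi$. Let
$a^i,b^i,\omega^i,A^i$ be the quantities attached to $Q_0$. Since $b(Q')\le2^{nJ/2}b^i$, we have
$b^i>0$ and $\omega^ia^i/b^i\to0$. In particular $\omega^i\to0$, so $\psi$ is affine on $4Q_0$.

Every constant matrix is of the form $\na u-\phi I$ for a linear solution of the Stokes system.
Thus $W_i=(V_i-A^i)/b^i$ is a solution in $D_{\psi_i}\cap Z_4$ with norm $4^{n/2}$. Its data have
the density $-A^i(\na\psi_i,-1)/b^i$ with respect to $dx'$. Since $|A^i|\le Ca^i$, this density is a
constant vector $c_i$ plus a term tending to $0$ in $L^2(4Q_0)$. Testing \eqref{weak} with a fixed
nonnegative cutoff gives $\limsup|c_i|\le C(n,M)$.

By Lemma~\ref{cpt}(i), a subsequence of $W_i$ converges in $L^2(Z_3)$ to a solution $W$ with flat
boundary and constant data. Boundary regularity gives $|\na W|\le C(n,M)$ in $D_\psi\cap Z_{5/2}$.
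Hence $\limsup b(Q')/b^i\le C(n,M)2^{-J}$. For large $J$ this contradicts $b(Q')>b^i/2$, and
\eqref{exc} follows.

The Hessian of $\psi$ is a measure whose mass on $4Q_0$ is at most $C(n,M)$. Since $\na\psi$ is
bounded, Poincar\'e's inequality for $BV$ functions gives
\[
\sum_{Q\in\mathcal D_j}\omega(Q)^2|Q|\le C\sum_{Q\in\mathcal D_j}r_Q|D^2\psi|(4Q)\le C2^{-j}.
\]
For $Q\in\mathcal D_j$, the sets $D_\psi\cap Z_Q$ have bounded overlap and lie within height
$C2^{-j}$ of the boundary. So $\|a_j\|_2\le Ca(Q_0)$ by \eqref{layer}. Summing \eqref{exc} and using
the Cauchy--Schwarz inequality, we get
\[
\|b_{j+J}\|_1\le\tfrac12\|b_j\|_1+C2^{-j/2}a(Q_0).
\]
The lemma follows by iteration.
\end{proof}

\section{Homogeneous solutions in convex cones}

In suitable coordinates, every open convex cone $K\subsetneq\R^k$ is the epigraph of a convex
Lipschitz function. So Section 2 applies to it, with $k$ in place of $n$.

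\begin{lem}\label{strip}
Let $K\subsetneq\R^k$, $k\ge2$, be an open convex cone. Let $V\ne0$ be a Neumann solution in $K$
satisfying \eqref{hom} with $s>0$. Then $k\ge3$, $\phi\not\equiv0$, and
\[
s\le\frac19\quad\text{if }k=3,\qquad\qquad
s\le\min\Big\{\frac{k-1}{12},\frac12\Big\}\quad\text{if }k\ge4 .
\]
\end{lem}

\begin{proof}
Put $z=-s+it$ and $m=k-2s$. By Lemma~\ref{boch}, $\na V$ is square integrable up to the vertex. It
is homogeneous of degree $z-1$, and it is nonzero because $(x\cdot\na)V=zV$. Hence $m>2$, and in
particular $k\ge3$.

Write $x=r\theta$. Let $\langle\cdot\rangle$ denote the integral over $K\cap\mathbb S^{k-1}$, and
let $\na_T$ be the part of the gradient orthogonal to $\theta$. The field $v=(x\cdot\na)u$ is
homogeneous of degree $1+z$. It satisfies $\na v=(1+z)\na u$ and $Vx=v-\phi x$. We have
$\na u\not\equiv0$, for otherwise $V$ would be constant. Normalize $\langle|\na u|^2\rangle=1$, and
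set
\[
\begin{gathered}
U=\langle|v|^2\rangle,\qquad P=\langle|\phi|^2\rangle,\qquad N=\langle|\na_T\phi|^2\rangle,\qquad
G=\langle|\na^2u|^2+|\na\phi|^2\rangle>0,\\
\mu=\langle\phi\,\theta\cdot\bar v\rangle,\qquad X=-m\re\mu,\qquad Y=X-2sP .
\end{gathered}
\]
Note that $\langle|\na_Tu|^2\rangle=1-U$. Fix $0\le\chi\in C_c^\infty(\R)$ with $\int\chi=1$.

\medskip
\emph{Step 1: two identities.}
Let $\xi$ be a vector field that is homogeneous of degree $1+z$ and of class $H^1$ away from the
vertex. Take $\zeta=r^{-m}\chi(\log r)\bar\xi$ in \eqref{weak}. The term containing $\chi'$
integrates to zero, and we obtain
\[
\langle V:\na\bar\xi\rangle=m\langle(v-\phi\theta)\cdot\bar\xi\rangle .
\]
The choice $\xi=v$ gives $1+\bar z=m(U-\mu)$, that is,
\begin{equation}\label{id1}
X=1-s-mU,\qquad m\operatorname{Im}\mu=t .
\end{equation}
Next take $\xi=\phi x$. We use $\operatorname{tr}V=-k\phi$ and $\pa_r\phi=z\phi$ on the sphere. With
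$T=-\re\sum_\alpha\langle\theta_\alpha\na_Tu^\alpha\cdot\na_T\bar\phi\rangle$, the real part of the
identity reads
\[
-kP-T+\re\big(\bar z(\bar\mu-P)\big)=-X-mP .
\]
By \eqref{id1}, $\re(z\mu)=(sX-t^2)/m$. Hence $(m+s)X=mT+t^2+msP$. Since $|T|^2\le(1-U)N$, it follows
that
\begin{equation}\label{id2}
y:=Y-\frac{t^2}{m+s}\le\kappa\sqrt{(1-U)N},\qquad\text{where }\kappa=\frac m{m+s}=\frac{k-2s}{k-s}.
\end{equation}

\emph{Step 2: the use of convexity.}
Apply Lemma~\ref{boch} with $w=r^{2-m}\chi(\log r)$. The terms containing $\chi'$ and $\chi''$
integrate to zero, and $\na^2r^{2-m}=(m-2)r^{-m}(m\,\theta\otimes\theta-I)$. Together with
\eqref{id1}, this gives
\begin{equation}\label{G}
G\le(m-2)\big(m\langle|v-\phi\theta|^2\rangle-1-kP\big)=(m-2)(mU+2X-1-2sP)=(m-2)(Y-s).
\end{equation}
Thus $s<Y\le X=1-s-mU$. It follows that $s<1/2$ and $U<1/m<1/2$. Since $X>0$, we also get
$\phi\not\equiv0$. This proves the lemma for $k\ge7$.

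\medskip
\emph{Step 3: low dimensions.}
Write the Hessian of $u^\alpha$ in an orthonormal frame containing $\theta$. Its diagonal entries add
up to $\pa_\alpha\phi$. Its mixed radial--tangential entries are the components of $z\na_Tu^\alpha$,
each occurring twice. Therefore
\[
G\ge\frac{k+1}kN+2(s^2+t^2)(1-U).
\]
We insert this in \eqref{G} and use $2(1-U)>1>(m-2)/(m+s)$ to absorb the terms in $t^2$. The result
is
\[
\frac{k+1}kN+2s^2(1-U)+(m-2)s\le(m-2)y .
\]
In particular $0<y\le1-s$. By \eqref{id2},
\begin{equation}\label{quad}
2s^2(1-U)+(m-2)s\le(m-2)y-\frac{k+1}k\,\frac{y^2}{\kappa^2(1-U)} .
\end{equation}
Maximize the right-hand side in $y$, divide by $1-U\le1$, and note that $2s^2+(m-2)s=(k-2)s$. We
obtain
\[
(k-2)s\le\frac k{4(k+1)}(k-2-2s)^2\Big(\frac{k-2s}{k-s}\Big)^2 .
\]
The left side increases and the right side decreases for $0<s<1/2$. The inequality fails for
$(k,s)=(3,\frac19)$, $(4,\frac14)$ and $(5,\frac13)$. Indeed, the right side is then less than
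$0.105$, less than $0.45$, and equal to $845/864$, respectively. This settles $k=3,4,5$.

Let $k=6$, so that $m-2=4-2s>3$. By \eqref{quad}, $s^2+(m-2)s\le(m-2)y-\frac76y^2$. The right side
increases for $0<y\le1-s$, so
\[
\frac7{13}\le s^2+\frac76(1-s)^2\le(4-2s)(1-2s).
\]
For $\frac5{12}\le s<\frac12$ the last expression is at most $\frac{19}{36}<\frac7{13}$. Hence
$s<\frac5{12}$.
\end{proof}

\begin{lem}\label{prod}
Let $K=K_0\times\R^{n-k}$, where $K_0\subsetneq\R^k$ is an open convex cone and $k\ge2$. Then
$\sigma(K)=\sigma(K_0)$. Moreover, $\sigma_k$ is the supremum of $\sigma$ over the polyhedral convex
cones in $\R^k$.
\end{lem}

\begin{proof}
A Neumann solution in $K_0$ extends to $K$ independently of the new variables, with vanishing new
components of $u$. So $\sigma(K)\ge\sigma(K_0)$. Conversely, suppose that $\sigma(K)>0$ and take the
solution from Lemma~\ref{cone}(ii). It does not depend on the last $n-k$ variables. Hence
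$(u^1,\dots,u^k,\phi)$ is a homogeneous Neumann solution in $K_0$. It is nonzero, because
$\phi\not\equiv0$ by Lemma~\ref{strip}.

For the second assertion, write $K_0=D_\psi$. Approximate $\psi$ by maxima $\psi_i$ of finitely many
linear functions with the same Lipschitz bound, and put $K_i=D_{\psi_i}$ for $i\ge1$. Let $\Pi_i$ be
the orthogonal projection of $L^2(Z_1)$ onto $\cX_{K_i}$.

By Lemma~\ref{cpt}(i), weak limits of bounded sequences $V_i\in\cX_{K_i}$ lie in $\cX_{K_0}$. By
Lemma~\ref{cpt}(ii), each $S_\rho V$ with $V\in\cX_{K_0}$ and $\rho<1$ is a strong limit of such a
sequence. These elements are dense in $\cX_{K_0}$, so $\Pi_i\to\Pi_0$ strongly. Thus
$S_{1/2}\Pi_i\to S_{1/2}\Pi_0$ strongly. By Lemma~\ref{cpt}(i), the union of the images of the unit
ball under these operators is relatively compact. For such a collectively compact sequence, every
nonzero eigenvalue of the limit is a limit of eigenvalues \cite[Chapter 4]{An}. By \eqref{rad},
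$\sigma(K_0)\le\liminf\sigma(K_i)$.
\end{proof}

\section{Proof of main results}

We use the following criterion of Geng and Shen \cite[Theorem 3.1]{GS25}. Put
$I(x,r)=\pa\Omega\cap B_r(x)$.

\begin{thm}\label{GS}
Let $\Omega$ be a bounded Lipschitz domain and let $p>2$. Suppose that there are $C,r_0>0$ such that
\begin{equation}\label{RH}
\Big(\fint_{I(x,r)}(V^\star)^p\Big)^{1/p}\le C\Big(\fint_{I(x,2r)}(V^\star)^2\Big)^{1/2}
\end{equation}
for all $x\in\pa\Omega$, $r<r_0$ and all solutions of the Stokes system in $\Omega$ with
$V^\star\in L^2(\pa\Omega)$ and $V\nn=0$ on $I(x,3r)$. Then the $L^p$ Neumann problem is solvable.
\end{thm}

The next lemma is a Stokes counterpart of the equivalence found by Kim and Shen \cite{KS}.

\begin{lem}\label{equiv}
Let $\Omega$ be a DC domain and let $2<p<\infty$.
\begin{itemize}
\item[(i)] If $(R_p)$ holds, then the Neumann problem is solvable in $L^p$, and in $L^{\bar p}$ for
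some $\bar p>p$.
\item[(ii)] If the $L^p$ Neumann problem is solvable, then $(R_p)$ holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $V$ be as in Theorem~\ref{GS}. Let $Q$ be a small cube in a chart such that $V\nn=0$ on
$\pa\Omega\cap Z_Q$. Consider a boundary point over $\frac12Q$, and split its nontangential region at
distance $cr_Q$ from the vertex, with $c$ small. By interior estimates, on the near part $|V|$ is at
most a constant times the Hardy--Littlewood maximal function of $\chi_QV^+_{r_Q}$. The values of $|V|$
on the far part, and the number $a(Q)$, are at most a constant times the $L^2$ mean of $V^\star$ over
a concentric surface ball of radius $Cr_Q$.

Hence $(R_p)$ and the maximal theorem give \eqref{RH} with a larger fixed ratio of radii. A covering
argument gives \eqref{RH} itself. By Gehring's lemma \cite[Chapter V]{Gi}, it also holds with some
$\bar p>p$. Now apply Theorem~\ref{GS}.

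(ii) By interpolation with the $L^2$ theorem, $\|V^\star\|_{L^q}\le C\|g\|_{L^q}$ for $2\le q\le p$.
Since $(R_2)$ holds, it suffices to show that $(R_q)$, for $2\le q<p$, implies $(R_{q_1})$, where
$q_1=\min\{p,\frac n{n-1}q\}$.

Rescale a small cube to $Q_0$, and keep the name $\Omega$ for the rescaled domain. The constant in the
global estimate does not change. Let $V$ be a Neumann solution in $\Omega\cap Z_4$ with $a(Q_0)=1$. By
$(R_q)$ in a slightly larger chart, covering and interior estimates, $\|V\|_{L^q(Z_3)}\le C$. Subtract
a constant from $u$, and extend it so that $\|u\|_{W^{1,q}(Z_3)}\le C$. Take $\eta\in C_c^\infty(Z_3)$
with $\eta=1$ on $Z_2$, and put
\[
F=-\chi_\Omega\big(V\na\eta+\dv(u\otimes\na\eta)\big),\qquad h=u\cdot\na\eta .
\]
Both are supported in $Z_3$, and $\|F\|_{L^q}+\|h\|_{W^{1,q}}\le C$.

Let $(w,\pi)$ be the solution of $-\Delta w+\na\pi=F$, $\dv w=h$ in $\R^n$ given by convolution with
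the fundamental solution, and let $W=\na w-\pi I$. By the Calder\'on--Zygmund estimates, $W$ is bounded
in $W^{1,q}$ of any fixed ball. Also $|W(x)|\le C|x|^{1-n}$ for large $|x|$.

The pair $(\eta u-w,\eta\phi-\pi)$ is a finite energy solution of the Stokes system in $\Omega$ with
data $(\na\eta\cdot\nn)u-W\nn$. These data are bounded in $L^{q_1}(\pa\Omega)$, uniformly in the
scale. Near the origin this follows from the trace theorem. Far from it, we use the decay of $W$ and
the bound $Cr^{n-1}$ for the measure of surface balls. The global estimate now gives
$\|(V-W)_1^+\|_{L^{q_1}(Q_0)}\le C$.

Finally, if $f\in W^{1,q}(\R^n)$ has support in a fixed ball, then
\[
\int_{\R^{n-1}}\sup_t|f(x',t)|^{q_1}dx'\le q_1\int_{\R^n}|f|^{q_1-1}|\pa_nf|\le C\|f\|_{W^{1,q}}^{q_1},
\]
by H\"older's and Sobolev's inequalities. So $\|W_1^+\|_{L^{q_1}(Q_0)}\le C$, and $(R_{q_1})$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
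The conditions are sufficient by Lemma~\ref{main} and Lemma~\ref{equiv}(i).

Suppose that the $L^p$ Neumann problem is solvable. Applying parts (ii), (i) and (ii) of
Lemma~\ref{equiv} in turn, we obtain $(R_{\bar p})$ for some $\bar p>p$. Let $K\in\cK(\Omega)$ have
$\sigma=\sigma(K)>0$, and write $k=k(K)$ and $L=L(K)$. In some chart $(\psi^0,E)$ we have $K=D_\psi$,
where $\psi=\lim\psi^0_{Q_i}$, $y_{Q_i}\in E$ and $r_{Q_i}\to0$.

Let $V$ be the solution from Lemma~\ref{cone}(ii). By Lemma~\ref{cpt}(ii), it is a limit of Neumann
solutions $V_i$ in the rescaled domains $D_{\psi^0_{Q_i}}\cap Z_4$. By $(R_{\bar p})$, the functions
$(V_i)_1^+$ are bounded in $L^{\bar p}(Q_0)$. Fatou's lemma gives $V_1^+\in L^{\bar p}(Q_0)$.

Choose a ball $B\Subset K$ on which $|V|\ge c>0$, and let $E_j=(2^{-j}B+L)\cap B_{1/2}(0)$. By
homogeneity and $L$-invariance, $|V|\ge c2^{j\sigma}$ on $E_j$. For large $j$, the set $E_j$ has volume
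at least $c2^{-jk}$ and lies within height $C2^{-j}$ of $\pa K$. Its projection to $Q_0$ therefore has
measure at least $c2^{-j(k-1)}$. Consequently
\[
\infty>\int_{Q_0}(V_1^+)^{\bar p}\ge c\,2^{j(\bar p\sigma-(k-1))}\qquad\text{for all large }j .
\]
Hence $\bar p\le(k-1)/\sigma$. Taking the infimum over $K$ gives $p<\bar p\le p(\Omega)$.

Now suppose that \eqref{solid} holds. By interior estimates and Gehring's lemma, it holds with some
$\bar q>q$. The same approximation shows that $V\in L^{\bar q}(B_{1/2}(0))$. Integrating over $E_j$
gives $\bar q\sigma\le k$, and so $q<q(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A convex function on a ball extends from any smaller ball to a convex Lipschitz function on the whole
space. So $\Omega$ is a DC domain. The semi-convexity constant tends to zero under blow-up, so every
limit cone $K$ is convex. Thus $K=K_0\times L(K)$ with $K_0\subset\R^k$ and $k=k(K)$.

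If $k\le2$, then $K$ is the product of a planar convex cone and $\R^{n-2}$. In this case
$\sigma(K)=0$, by Lemmas~\ref{strip} and \ref{prod}. If $k\ge3$, the same lemmas give
\[
\frac{k-1}{\sigma(K)}\ge\begin{cases}18,&k=3,\\12,&k\ge4,\end{cases}\qquad\qquad
\frac{k}{\sigma(K)}\ge\begin{cases}27,&k=3,\\14,&k\ge4.\end{cases}
\]
Apply Theorem~\ref{T1}. The range $1<p\le2$ for $n=3$ is contained in \cite{MW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i), (ii) Let $p_n'=\min_{3\le k\le n}(k-1)/\sigma_k$. The preceding proof shows that
$p(\Omega)\ge p_n'\ge12$ for every convex $\Omega$.

Let $p>p_n'$. By Lemma~\ref{prod}, there are $k\le n$ and a polyhedral convex cone $K_0\subset\R^k$
with $(k-1)/\sigma(K_0)<p$. The cone $K=K_0\times\R^{n-k}$ is a limit cone of the polytope
$\Omega=K\cap(-1,1)^n$. It satisfies $k(K)\le k$ and $\sigma(K)=\sigma(K_0)$. Hence $p(\Omega)<p$. This
proves that $p_n=p_n'$, and (ii) follows from Theorem~\ref{T1}.

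Since $\sigma_k\le1/2$, we have $(k-1)/\sigma_k\ge2(k-1)$. So either $p_n=\infty$ for all $n$, or the
minimum is not affected by large $k$. In both cases $(p_n)$ is eventually constant.

(iii) Let $K=\lim(\Omega-x_i)/r_i$ be a limit cone, with $x_i\to x$. The closure of $K$ is the
intersection of its supporting half-spaces at the points where $\pa K$ is differentiable. The outer
normal $\nu$ at such a point is a limit of outer normals $\nu_i$ of $\Omega$ at points $y_i$ with
$|y_i-x_i|\le Cr_i$. Hence $\nu$ belongs to the normal cone of $\Omega$ at $x$. It follows that $k(K)$
is at most the dimension of that normal cone. Since $\sigma(K)=0$ for $k(K)\le2$, the first assertion
follows.

If $|x_i-x|/r_i$ is bounded along a subsequence, then $K$ is a translate of $T_x$. Both are convex
cones with vertex $0$, so $K=T_x$. Otherwise we may assume that $(x_i-x)/|x_i-x|\to\xi$. The
inequalities $\nu\cdot(x_i-x)\le0$ and $\nu_i\cdot(y_i-x)\ge0$ give $\nu\cdot\xi=0$ for every $\nu$ as
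above. So $\xi\in L(K)$ and $k(K)<n$. When $n=3$, the limit cones with $k(K)=3$ are therefore exactly
the tangent cones at the vertices. This proves the second assertion.
\end{proof}

\appendix
\section{A weighted second-order inequality}

The next lemma is a weighted form of the $W^{2,2}$ estimate of \cite{To,GS25}.

\begin{lem}\label{boch}
Let $\psi$ be convex and Lipschitz with $\psi(0)=0$, and let $V$ be a Neumann solution in $D_\psi$. For
every smooth, compactly supported $w\ge0$,
\[
\int_{D_\psi}w\big(|\na^2u|^2+|\na\phi|^2\big)\le
\sum_{\alpha,i,j}\int_{D_\psi}\pa_{ij}w\,V_{\alpha i}\overline{V_{\alpha j}} .
\]
\end{lem}

\begin{proof}
The argument uses the equations only near the support of $w$. Suppose first that $\psi$ is smooth, so
that $V$ is smooth up to the boundary. Let $X$ be a row of $V$. Then $\dv X=0$, and $X\cdot\nn=0$ on
the boundary. We sum over repeated indices. Differentiating the boundary condition along the tangent
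field $X$, and using convexity, we find
\[
\nn_iX_j\pa_j\bar X_i=-\bar X_iX_j\pa_j\nn_i\le0 .
\]
Two integrations by parts now give
\[
\int w\,\pa_iX_j\,\pa_j\bar X_i=\int w\,\pa_i(X_j\pa_j\bar X_i)\le-\int\pa_iw\,X_j\pa_j\bar X_i
=\int\pa_{ij}w\,X_j\bar X_i .
\]
It remains to sum over the rows. Because $\dv u=0$,
\[
\pa_iV_{\alpha j}\,\pa_j\overline{V_{\alpha i}}
=(\pa_{ij}u^\alpha-\delta_{\alpha j}\pa_i\phi)(\pa_{ij}\bar u^\alpha-\delta_{\alpha i}\pa_j\bar\phi)
=|\na^2u|^2+|\na\phi|^2 .
\]

In general, mollify $\psi$ and approximate $V$ by Lemma~\ref{cpt}(ii) in a box containing the support
of $w$. The right-hand sides converge, by convergence in $L^2$. On the left we use the interior
convergence of all derivatives and Fatou's lemma.
\end{proof}

\end{document}
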